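\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\ti}{\tilde}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Completely split relative train track maps\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feighn and Handel gave an algorithm that represents a rotationless outer automorphism of the free group $F_n$ by a completely split relative train track map, or CT. They gave no bound on its running time. We prove that for each fixed $n$ a CT satisfying all the conclusions of their theorem can be computed in polynomial time. The input consists of ordinary words, and the paths in the output are written as straight-line programs. We also show that if the input is written as a straight-line program too, then no polynomial time algorithm exists, already in rank four.
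\end{abstract}

\tableofcontents

\section{Introduction}

An element $\phi$ of $\Out(F_n)$ usually comes to us as a list of $n$ words, the images of a basis under an automorphism $\Phi$ in the class $\phi$. Little about the iterates of $\phi$ is visible in this list. The remedy, due to Bestvina and Handel \cite{BH}, is to find a marked graph $G$ and a homotopy equivalence $f:G\to G$ representing $\phi$ for which cancellation under iteration is under control. Their relative train track maps were refined in \cite{BFH00} and again in \cite{FH11}, where CTs were introduced. Every rotationless $\phi$ is represented by a CT, and there is an exponent depending only on $n$ that makes every outer automorphism rotationless \cite[Corollary 3.14]{FH18}.

Feighn and Handel \cite[Theorem 1.1]{FH18} proved that a CT can be found by an algorithm. Their CT realizes any given nested sequence $\C$ of invariant free factor systems, and it has the following property.
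\begin{description}
\item[(Inheritance)] If $C$ is a component of a core filtration element, then $f|C$ is a CT.
\end{description}
Their proof has no complexity estimate, and Kapovich \cite[Section 1]{Kap} remarks that it is unclear whether a reasonable one can be extracted from it. We give a different construction that runs in polynomial time.

The input is the list of words defining $\Phi$, together with words generating the free factors that occur in $\C$. Its total length is denoted by $L$. A \emph{straight-line program}, or simply a \emph{program}, describes a word by a sequence of rules, each of which defines a new word as a letter or as the concatenation of two earlier words.

\begin{thm}\label{main}
Fix $n\ge2$. There is a deterministic algorithm, with running time polynomial in $L$, that takes a rotationless $\phi\in\Out(F_n)$ and a nested sequence $\C$ of $\phi$-invariant free factor systems and returns a CT $f:G\to G$ such that:
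\begin{enumerate}
\item $f$ represents $\phi$ and satisfies (Inheritance);
\item every non-empty member of $\C$ is realized by a core filtration element.
\end{enumerate}
The output consists of the filtered graph $G$ and of programs for the images of the edges under $f$, under the marking, and under a homotopy inverse of the marking. If $\phi$ is fully irreducible or polynomially growing, then these paths can be taken to have polynomial length and can be written out in full.
\end{thm}

The closest earlier bounds concern a single stratum. For fixed rank, Bell \cite[Appendix]{Kap} showed that the Bestvina--Handel algorithm reaches an irreducible train track map or a first reduction in polynomial time, and Kapovich \cite{Kap} used this to decide full irreducibility in polynomial time. Clay, Mangahas and Pettet \cite{CMP} bounded the size of a periodic free factor when there is none of rank one. Bridson and Groves \cite{BG} studied splittings of iterated paths quantitatively, with constants that depend on the automorphism. Programs were used to compute with free group automorphisms by Schleimer \cite{Sch}; see \cite{Lin,Kap26} for later developments.

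As in \cite{FH18}, we build the CT from the bottom up. Three things have to be controlled. The first is the time needed to find a top stratum relative to a given free factor system. This is done in Section~\ref{s:tracks} by counting moves in the manner of Bell. The second is the size of the invariant free factors that these moves produce. It may be exponential, and then we could not afford to restrict $\phi$ to them and continue. In Section~\ref{s:reduce} we exchange them for factors of polynomial size. The third is the number of iterations needed to make a path completely split, on which the search for attaching points also depends. We bound it in Sections~\ref{s:split} and~\ref{s:attach}. The CT is assembled in Section~\ref{s:induction}.

The application \cite[Corollary 1.2]{FH18} inherits the bound.

\begin{corollary}
Fix $n$. Given $\psi\in\Out(F_n)$ and $\psi$-invariant free factor systems $\F_1\sqsubset\F_2$, one can decide in polynomial time whether $\psi$ is fully irreducible relative to $\F_1\sqsubset\F_2$.
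\end{corollary}

\begin{proof}
Passing to a rotationless power with exponent depending only on $n$ increases $L$ polynomially. Apply Theorem~\ref{main} with $\C=\{\F_1,\F_2\}$. The filtration of a CT is reduced, so it suffices to look for a core filtration element strictly between those realizing $\F_1$ and $\F_2$.
\end{proof}

It is natural to ask for the same theorem with programs in the input as well. That statement is false, as we show in Section~\ref{s:example}.

\begin{prop}\label{lower}
There are rotationless $\phi_s\in\Out(F_4)$, given by programs of size $O(s)$, such that every output as in Theorem~\ref{main} for $\phi_s$ has size $2^{\Omega(s)}$.
\end{prop}

\begin{remark}
The degree of our polynomial depends on $n$. We do not know whether every rotationless $\phi$ has a CT of polynomial size when written out in full. Also, $L$ can be exponential in the word length of $\phi$ in $\Out(F_n)$. In terms of that word length Theorem~\ref{main} gives single exponential time, and we leave open whether polynomial time is possible.
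\end{remark}

\section{Notation and tools}

We use the terminology of \cite{FH18}. In particular, the defining properties of a CT are referred to by their names in \cite[Definition 5.4]{FH18}. We write $F=F_n$ and abbreviate ``indivisible Nielsen path'' to INP.

\subsection{Sizes and programs}

\emph{Bounded} means bounded in terms of $n$. \emph{Polynomial} means at most a polynomial in $L$ that depends only on $n$, and \emph{exponential} means at most the exponential of such a polynomial. Since $n$ is fixed, the algorithm may use the polynomials produced by our proofs. A word, graph or graph map is \emph{small} if it can be written out with polynomially many letters. A free factor system is small if its Stallings graph is.

The following can be done in polynomial time.
\begin{description}
\item[(P1)] For words given by programs, compute lengths, subwords, longest common prefixes, the first occurrence of one word in another, free and cyclic reductions, roots and conjugators \cite{Sch,Lif}.
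\item[(P2)] Convert a program whose rules may also take subwords into an ordinary program \cite{Hag}.
\item[(P3)] Compute a program for the image of a word under a composition of polynomially many maps given by programs. Likewise, given $\Phi^{\pm1}$, compute a program for an element built from the basis by polynomially many products, inversions and applications of $\Phi^{\pm1}$. For the latter, introduce a symbol for $\Phi^j(w)$ for each intermediate result $w$ and each of the polynomially many relevant $j$.
\item[(P4)] Fold a graph having a bounded number of edges, each labeled by a program. Decide whether a word given by a program can be read in the folded graph from a given point, and find where it ends \cite{Lin}.
\end{description}
Polynomial bounds survive a bounded number of successive constructions. Where a construction is repeated polynomially often, we account for sizes separately.

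\subsection{Small graphs}

Let $R_n$ be the rose and $S$ its universal cover. Part (2) of the next lemma adapts an argument of Silva and Weil \cite{SW} to free factor systems.

\begin{lemma}\label{small}
\begin{enumerate}
\item A small automorphism has a small inverse. A small homotopy equivalence between graphs of rank at most $n$ has a small homotopy inverse.
\item Let $Z\to R_n$ be the Stallings graph of a small non-empty free factor system. One can join boundedly many pairs of vertices of $Z$ by new edges, each mapped to an edge or to the vertex of $R_n$, so as to obtain a homotopy equivalence.
\end{enumerate}
All of these can be found in polynomial time.
\end{lemma}

\begin{proof}
(1) It suffices to treat an automorphism $\Psi$. Extend it to $F*\langle t\rangle$ by fixing $t$. On the thick part of outer space the Lipschitz metric is symmetric up to multiplicative and additive constants \cite{AKB}. Hence $\Psi^{-1}(x)t$ has polynomial cyclic length for each basis element $x$. Stallings folds express $\Psi^{-1}$ as a product of polynomially many elementary automorphisms, which we evaluate by (P3) and (P1).

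(2) Extend $Z\to R_n$ to some homotopy equivalence $Y\to R_n$ taking edges to edges, and fold $Y$. If $Z$ remains embedded to the end, it is a subgraph of $R_n$ and we add the missing edges. Otherwise, just before it ceases to be embedded, two of its vertices are joined by a path $\bar e_1e_2$ with null-homotopic image. As $Z$ is immersed, some $e_i$ is not in $Z$. Sliding it over the other turns it into an edge that joins these two vertices and can be mapped to a point. Add this edge to $Z$, collapse it, fold the result and repeat. The Euler characteristic has dropped, and every vertex of the new graph is the image of a vertex of $Z$. This proves existence. There are only polynomially many choices to test.
\end{proof}

Let $g:R_n\to R_n$ represent $\phi$. Automorphisms $\Phi$ representing $\phi$ correspond to lifts $\ti g:S\to S$. By Lemma~\ref{small} and bounded cancellation there is a polynomial $Q$ with the following properties. Each $\ti g$ is a $Q$-bi-Lipschitz bijection on vertices, and $\ti g^{\pm1}$ sends each line $\ell$ into the $Q$-neighborhood of the line $\Phi^{\pm1}(\ell)$.

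For a set $\cL$ of lines, let $I(\cL)\subset S$ be their intersection and $|I(\cL)|$ its length, which is $0$ if it is empty. If two points are within $Q$ of a line, then the segment joining them lies in that line apart from length $Q$ at each end. Therefore
\begin{equation}\label{e:qi}
|I(\Phi^{\pm1}\cL)|\le Q\,(|I(\cL)|+2Q).
\end{equation}
We will also use that a point within $Q$ of each of a family of subtrees is within $Q$ of their intersection, if this is non-empty.

\subsection{Free splittings}

A \emph{free splitting} is a non-trivial minimal simplicial $F$-tree $T$ with trivial edge stabilizers. The stabilizer of a vertex $v$ is $A_v$, and $v$ is \emph{free} if $A_v=1$. The other stabilizers form a free factor system $\F(T)$. If $T$ has one orbit of edges, we call $\F(T)$ a \emph{one-edge system}; it determines $T$ \cite[Corollary 3.2.2]{BFH00}. Two elements whose axes overlap in more than the sum of their translation lengths commute, because a commutator of them fixes an arc.

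We use bounded cancellation in the following form (see \cite[Lemma 3.1]{BFH97}; it follows by factoring the map into folds). An equivariant $C$-Lipschitz map between metric free splittings sends $[x,y]$ into the $Cv$-neighborhood of the segment joining the images of $x$ and $y$, where $v$ is the volume of the quotient of the domain.

From now on $\phi$ is rotationless. We use this as follows.
\begin{description}
\item[(R1)] Periodic conjugacy classes and periodic free factors are invariant. The restriction of $\phi$ to an invariant free factor is rotationless \cite[Lemma 3.30 and Corollary 3.31]{FH11}.
\item[(R2)] Each principal automorphism for $\phi^p$ equals $\Phi^p$ for a unique principal automorphism $\Phi$ for $\phi$, and $\Fix_N(\partial\Phi^k)=\Fix_N(\partial\Phi)$ for all $k\ge1$. This is the definition.
\end{description}
Finally, every automorphism of a non-trivial finitely generated free group has a power with a non-repelling fixed point on the boundary \cite[Theorem I]{LL}.

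\section{Train track maps on free splittings}\label{s:tracks}

\begin{definition}
A \emph{track} is a map $f:T\to T$ of a free splitting with a bounded number $m$ of edge orbits such that $f(wx)=\Phi(w)f(x)$, vertices go to vertices, all iterates are injective on edges, and the transition matrix is irreducible with eigenvalue $\lambda>1$. The maps $wf$ with $w\in F$ are the \emph{lifts} of $f$. The words \emph{periodic} and \emph{Nielsen} are understood modulo $F$.
\end{definition}

Give $T$ the metric of volume one in which $f$ stretches each edge by $\lambda$. We recall some standard facts. The number $\lambda$ is the largest exponential growth rate of a translation length in $T$, and $2^{1/m}\le\lambda\le L$. The entries of the transition matrix are at most $\lambda^m$, and edges have length at least $1/(m\lambda^m)$. Every free vertex has at least two gates. The map $Df$ is injective on each orbit of directions and on the set of periodic directions, so every illegal turn is made degenerate by $Df^{2m}$.

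A periodic INP consists of two legal \emph{legs} of equal length that meet at an illegal turn. Bounded cancellation for the iterates of $f$ shows that the legs have length at most one. The same bound holds for two legal paths that leave a point in different directions and are identified by an iterate.

The transition matrix is primitive. Otherwise $f$ would cyclically permute several classes of edges, and collapsing one class would give a periodic free factor system that is not invariant. Lastly, the edge lengths are proportional to algebraic integers of bounded degree with polynomially bounded conjugates. Taking norms gives:
\begin{description}
\item[(N)] If an integer combination of edge lengths with polynomially bounded coefficients is not zero, then its absolute value is at least the reciprocal of a polynomial.
\end{description}

\subsection{Periodic directions and illegal turns}

The first lemma is a version of \cite[Proposition 3.29]{FH11} for trees.

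\begin{lemma}\label{rot}
Let $f$ be a track and $d$ a periodic direction at a point $a$. Suppose that $a$ is a non-free vertex, or has at least three periodic directions, or is an endpoint of a periodic INP. Then $d$ is fixed by a lift of $f$ that corresponds to a principal automorphism. Every periodic INP is an INP.

Likewise, each edge of a $\phi$-invariant one-edge splitting is fixed, with its orientation, by a principal automorphism.
\end{lemma}

\begin{proof}
Take $p$ sufficiently divisible. Let $f_p$ be the lift of $f^p$ that fixes $d$, and $\Psi$ the corresponding automorphism. Iterating $d$ gives a legal ray that ends at some $\xi\in\Fix_N(\partial\Psi)$.

If $a$ is a non-free vertex, choose $\xi'\in\Fix_N(\partial\Psi)\cap\partial A_a$. The line $(\xi,\xi')$ is not birecurrent, so $\Psi$ is principal. Otherwise let $\xi'$ be the end of the ray of a second periodic direction at $a$. A third point of $\Fix_N(\partial\Psi)$ comes from a third direction, or is found in the same way at the far end of the periodic INP. Again $\Psi$ is principal.

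By (R2), $f_p=f_1^p$ for a principal lift $f_1$ that fixes $\xi$ and $\xi'$. If $a$ is non-free, $f_1$ fixes $a$ because $\xi'$ determines $a$. Otherwise $f_1$ acts on the legal line $(\xi,\xi')$ as a homothety, whose center must be the fixed point $a$ of $f_p$. In both cases $f_1$ preserves the legal ray $[a,\xi)$, and so fixes $d$. Applying this at both ends of a periodic INP shows that it has period one.

For an edge $[v,v']$ of a one-edge splitting, argue in the same way with $\xi\in\partial A_v$ and $\xi'\in\partial A_{v'}$.
\end{proof}

\begin{lemma}\label{resolve}
Suppose that the endpoints of the INPs of a track $f$ are vertices. There is a polynomial $P$ such that, if an edge path or circuit $\sigma$ has $c$ illegal turns, then $f^k_\#(\sigma)$ splits into edges and INPs for all $k\ge cP$.
\end{lemma}

\begin{proof}
Put $\sigma_j=f^j_\#(\sigma)$. The number of illegal turns does not increase, so it suffices to show that $\sigma_P$ splits if this number is constant for $j\le P$.

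Follow one illegal turn for $k$ steps, and let $v_j\in\sigma_j$ be its vertex. Choose $a_k,b_k\in\sigma_k$ on the two sides of $v_k$, at the same very small distance from it. They have preimages $a_j,b_j$ in the two maximal legal segments of $\sigma_j$ at $v_j$. An iterate of $f$ identifies $[v_j,a_j]$ with $[v_j,b_j]$, so these have length at most one. Let $e_j\ni a_j$ and $e_j'\ni b_j$ be the edges containing these points, oriented away from $v_j$. Let $s_j$ be the distance from $v_j$ to $e_j$ minus the distance from $v_j$ to $e_j'$. This is an integer combination of the $m$ edge lengths with polynomially bounded coefficients. So for a suitable polynomial $k$ there are $i<j$ such that $s_i=s_j$, $we_j=e_i$ and $we_j'=w'e_i'$, for some $w,w'\in F$.

Say $s_i\ge0$. An iterate of $f$ identifies a short initial arc of $e_i$ with the arc of $e_i'$ that starts at position $s_i$, and also with the $w'$-translate of that arc. Since arc stabilizers are trivial, $w'=1$. Thus $wf^{j-i}$ maps each of $e_i$ and $e_i'$ over itself, preserving orientations. It has a fixed point in each, and these are not both $v_i$ because the turn is illegal. The path between them is a periodic INP, hence an INP.

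So by time $k$ each illegal turn has been the turn of an INP contained in the path. From then on it cancels length $(\lambda-1)\ell$ on each side at each step, where $\ell$ is the length of the legs. Consider a maximal legal segment of length $s$ between turns with leg lengths $\ell$ and $\ell'$, taking $\ell'=0$ at an end of the path. Each step multiplies $\ell+\ell'-s$ by $\lambda$. If this number were positive, then by (N) the segment would disappear within polynomially many steps. Choose $P$ large enough to exclude this. Then every legal segment contains the legs at its ends without overlap, which gives the splitting.
\end{proof}

\subsection{Folding Nielsen paths}

This subsection follows \cite[Section 3]{BH}, keeping count of the folds. Let $\rho$ be an INP with endpoints at vertices and legs of length $\ell$. Let $E_1,E_2$ be the edges of its illegal turn, with $|E_1|\ge|E_2|$. They lie in different orbits, since no non-trivial element fixes or inverts an arc.

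If both legs are single edges, we say that the fold is \emph{partial}. Otherwise $f(E_2)$ is an initial segment of $f(E_1)$, and we let $q:T\to T'$ fold $E_2$ onto an initial segment of $E_1$. Then $f=rq$ for some $r$, and $qr$ is a track with INP $q_\#(\rho)$. The volume and the leg length both drop by $|E_2|$. The fold is \emph{proper} if $|E_1|>|E_2|$. In that case it is bijective on vertices, and we write $q(E_1)=E_2E_1'$. If $|E_1|=|E_2|$ the fold is \emph{improper}; it identifies two vertices with the same image and lowers $m$.

Call $\rho$ \emph{stable} if $\ell=1$ and $f$ is injective on vertices.

\begin{lemma}\label{fold}
If $\rho$ is not stable, then repeated folding reaches a partial or improper fold within polynomially many steps. If $\rho$ is stable, then:
\begin{enumerate}
\item all the folds are proper, and $f$ is a composition of the first several of them and an isomorphism;
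\item $\rho$ crosses every orbit of edges;
\item every INP is a translate of $\rho$ or $\bar\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the lower bound on edge lengths, each proper fold removes at least an inverse polynomial fraction of the volume. The volume minus the leg length remains equal to $1-\ell$. If $\ell<1$, then (N) bounds the number of consecutive proper folds.

Suppose that $\ell=1$. Let $T_*$ be obtained by identifying the legs along length $1-1/\lambda$. Then $f$ factors through $T_*$, which has volume $1/\lambda$. The induced map $T_*\to T$ is onto and stretches by $\lambda$, so it folds nothing and is a homeomorphism. We reach or pass $T_*$ after polynomially many folds. If these are all proper, then $f$ is injective on vertices. This proves the first assertion.

Now let $\rho$ be stable. A partial fold would need volume at least twice the leg length. An improper fold would identify two vertices of $T$ that are identified by an iterate of $f$. So all folds are proper. Moreover $f$ is bijective on vertices, so $T_*$ has no new branch point and occurs at the end of a fold. This gives (1). An orbit of edges missed by $\rho$ would never be shortened, although the volume tends to zero. This gives (2).

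A proper fold identifies just one orbit of pairs of directions. The next turn to be folded contains $E_1'$, which is not the image of a direction at a vertex of $T$. By (1), the turn of $\rho$ is therefore the only illegal turn up to translation, and the same holds after each fold. Translate any INP $\rho_2$ so that it shares its illegal turn with $\rho$. After a fold, both illegal turns contain $E_1'$, so they are again equal. The endpoints of $\rho_2$ are never identified, so its legs have length one. Also $\rho_2$ and $\rho$ are Nielsen paths for the same lift. If two corresponding endpoints were different, the path between them would be an INP with legs shorter than one. This gives (3).
\end{proof}

Let $\approx_j$ be the equivalence relation on directions generated by the turns taken by the paths $f^i(e)$, for edges $e$ and $i\le j$. The following is a relative form of the connectivity of local Whitehead graphs \cite{BFH97}.
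\begin{description}
\item[(W)] At each free vertex there is only one $\approx_{2m}$-class. At each non-free vertex, every $\approx_{2m}$-class has non-trivial stabilizer.
\end{description}

\begin{definition}
A track is \emph{good} if it satisfies (W) and either has no INP, or has a stable INP $\rho$ with the following properties. At least one endpoint of $\rho$ is free, and if the endpoints lie in the same orbit then $\rho$ crosses each orbit of edges exactly twice.
\end{definition}

\begin{lemma}\label{irred}
If $f:T\to T$ is good, then no $\phi$-invariant free factor system lies strictly between $\F(T)$ and $\{[F]\}$.
\end{lemma}

\begin{proof}
Such a system would have a component $[B]$ containing an element that is hyperbolic in $T$. Apply Lemma~\ref{resolve} to the circuits of these elements.

Suppose that one of the splittings contains a single edge as a term. By primitivity, every path $f^k(e)$ then lies in the minimal subtree of a conjugate $B_e$ of $B$. Since $B$ is malnormal, there is an upper bound on the overlap of two such subtrees. Fix $k$ so large that $B_e$ is unique. Edges that form a taken turn have the same $B_e$. If $e$ is incident to a non-free vertex $v$, then by (W) a non-trivial element of $\Phi^k(A_v)$ normalizes $B_e$. Hence $B_e$ is the conjugate of $B$ containing $\Phi^k(A_v)$. Thus $B_e$ does not depend on $e$, and so $B$ is normal and equals $F$. This is a contradiction.

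Otherwise each of these circuits has an iterate made of copies of $\rho^{\pm1}$. As one endpoint is free, the endpoints must lie in the same orbit, and every hyperbolic element of $B$ is conjugate to a power of the loop $\rho$. By malnormality $B$ is generated by a conjugate of that loop. But $\rho$ is zero in $H_1(T/F;\Z/2)$, so it cannot be added to $\F(T)$ as a free factor.
\end{proof}

\subsection{Finding a top stratum}

\begin{prop}\label{top}
Let $\F$ be a small proper invariant free factor system. In polynomial time one can find $f:T\to T$ with $\F\sqsubset\F(T)$ that is either a good track or the automorphism induced by $\Phi$ on an invariant one-edge splitting. Group elements in the output are given by programs. There is an equivariant map $S\to T$ with exponential Lipschitz constant.
\end{prop}

\begin{proof}
We store a tree by choosing a vertex and an edge in each orbit. We record generators for the stabilizers of the chosen vertices, and the elements that carry the ends of the chosen edges to chosen vertices. The image of an edge is a list of translates of chosen edges. Each move below takes polynomially many products, inversions, applications of $\Phi^{\pm1}$ and equality tests. (The inverse is needed to solve $Df(d)=Df(wd')$ for $w$.) By (P3) it suffices to bound the number of moves and the lengths of the lists. Each move replaces an edge by a path with polynomially many edges, which then gives the Lipschitz bound.

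Begin with the graph of Lemma~\ref{small}(2), or with $R_n$ if $\F=\emptyset$. Transport $g$ to it and collapse $Z$. Whenever we obtain a $\Phi$-equivariant map of a free splitting with a strictly larger vertex system, we restart at Step~1. This happens at most $2n$ times.

\step{Step 1: A track.}
Run the Bestvina--Handel algorithm \cite[Section 1]{BH} in its form for graphs of groups \cite{Ly}. A round consists of boundedly many subdivisions, folds, tightenings, collapses and valence one and two homotopies. Unless it enlarges the vertex system, it ends with an irreducible matrix of size at most $3n$ and smaller eigenvalue. The entries of such matrices are polynomially bounded. So, as in Bell's analysis \cite[Appendix]{Kap}, there are polynomially many rounds. If the final eigenvalue is one, collapse all but one orbit of edges. The resulting splitting is periodic, hence invariant, and we are done. Otherwise we have a track.

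\step{Step 2: Nielsen paths.}
The leg of an INP is an initial segment, of length at most one, of the ray generated by a fixed direction at a fixed point. There are polynomially many such segments up to translation, and two of them can be joined by an illegal turn in at most one way. So we can find an INP $\rho$ if there is one. Subdivide at its endpoints $a,b$ and fold it. By Lemma~\ref{fold}, and because improper folds lower $m$, after polynomially many folds either $\rho$ is stable or its legs are single edges.

In the second case identify the two legs. No path $f^k(e)$ takes the turn between them, so we get a track again. If the vertex system has not grown, then $a$ and $b$ lie in different orbits and one of them is free, and we repeat Step~2. To bound the number of repetitions, let $\iota$ be the number of orbits of periodic directions at vertices, minus twice the number of orbits of free periodic vertices. An Euler characteristic count gives $0\le\iota\le2n$. Subdivision does not change $\iota$, and neither does passing from $rq$ to $qr$. The identification loses one orbit of free periodic vertices and only one orbit of periodic directions, so it increases $\iota$. Hence there are at most $2n$ repetitions, and $m$ stays bounded.

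\step{Step 3: Condition (W).}
Let $\sim_j$ be obtained from $\approx_j$ by merging, at each vertex, all classes with non-trivial stabilizer. Each change in $\sim_j$ lowers the number of orbits of classes with trivial stabilizer. So $\sim_j$ and $\sim_{j+1}$ agree for some $j\le2m$. Then $Df$ maps $\sim_j$-classes into $\sim_j$-classes, and every taken turn lies in one class.

Suppose that (W) fails. Detach each class with trivial stabilizer from its vertex, and reconnect it by a new edge. The map $f$ induces a map that preserves the union of the old edges. Collapsing the old edges and passing to the minimal subtree gives a non-trivial splitting, because (W) fails. It has a larger vertex system, because some $f^k(e)$ crosses two edges in the same orbit with the same orientation. Restart.

\step{Step 4: The endpoints of $\rho$.}
The track is now good unless it has a stable $\rho$ whose endpoints are both non-free or lie in one orbit. If such a $\rho$ crosses some orbit of edges exactly once, slide that edge along the rest of $\rho$ until it joins the endpoints. The new edge is invariant. Collapse it and restart. The resulting splitting is non-trivial because $\lambda>1$ rules out that $\F(T)$ is a one-edge system.

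Otherwise $\rho$ crosses each orbit exactly twice, by Lemma~\ref{fold}(2) and because it has length two. We claim that its endpoints are then free, so that $f$ is good. Let $\sim$ be the equivalence relation generated by the turns of the translates of $\rho$. After a proper fold, $q_\#(\rho)$ still crosses each orbit twice. It takes the new turn $(\bar E_2,E_1')$, because $\rho$ crosses $E_1$ a second time. The only turns of $\rho$ that do not survive are the illegal one and the next turn $(\bar E_2,E_3)$, and in $T'$ we have $\bar E_2\sim E_1'\sim Dq(E_3)$. So $Dq$ respects $\sim$. By Lemma~\ref{fold}(1), every taken turn lies in a $\sim$-class.

Form the graph whose vertices are the orbits of directions and whose edges are the turns of $\rho$. Its valences are at most two, and are less than two at the end directions of $\rho$. The component of an end direction is therefore a tree, so its $\sim$-class has trivial stabilizer. By (W), the endpoint is free.
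\end{proof}

\section{Reducibility}\label{s:reduce}

In the next two subsections $n\ge3$, and $\F$ is a small proper invariant system that is not a one-edge system. (Lemma~\ref{position} does not need these assumptions.) The system $\F(T)$ of Proposition~\ref{top} may be exponentially large. We show how to replace it by a small one.

\subsection{The EG case}

We first show that some translate of a track by a power of $\phi$ is polynomially close to $S$.

\begin{lemma}\label{position}
Let $f:T\to T$ be a track produced by Proposition~\ref{top}. In polynomial time one can find an integer $k$ with $|k|$ polynomial and a map $p$ from edges of $T$ to vertices of $S$, such that $p(we)=\Phi^k(w)p(e)$ and
\begin{equation}\label{e:close}
d\big(\ti g(p(e)),p(e')\big)\text{ is polynomial whenever }e'\subset f(e).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cL(e)$ be the set of legal lines through $e$, and put $I_k(e)=I(\Phi^k\cL(e))$. Since $f$ maps legal lines to legal lines,
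\begin{equation}\label{e:nest}
I_k(e')\subset I_{k+1}(e)\quad\text{whenever }e'\subset f(e).
\end{equation}
Call $k$ \emph{admissible} if $I_k(e)\neq\emptyset$ for all $e$. Fix a bounded $N$ such that each $f^N(e)$ crosses each orbit of edges at least three times.

Some polynomial $k$ is admissible. Indeed, let $\Omega_e\subset S$ be the convex hull of the preimage of the midpoint of $e$ under the map $S\to T$. By bounded cancellation, $\Omega_{e_1}$ and $\Omega_{e_2}$ are disjoint once $d(e_1,e_2)$ exceeds an exponential bound. Every line crossing $e_1$ and $e_2$ then contains the bridge between these two sets. Apply this to the first and last edges of $f^k(e)$.

Admissible integers are also polynomially bounded below. Choose $e_0$ and $w_1\neq 1$ such that some $f^N(e)$ crosses $e_0$ and $w_1e_0$ with the same orientation. The axis of $w_1$ belongs to $\cL(e_0)$. Choose a lift $f'$ of $f^N$ with $e_0\subset f'(e_0)$, let $\Phi'$ be its automorphism, and put $w_2=\Phi'(w_1)$. The axis of $w_2$ also belongs to $\cL(e_0)$. If $w_1$ and $w_2$ commuted we would have $w_2=w_1^{\pm1}$, which is impossible as $\lambda>1$. So $|I_0(e_0)|$ is at most the sum of the lengths of $w_1$ and $w_2$, which is exponential. If $k<0$ is admissible, then by \eqref{e:nest} and the freeness of the action on $S$, the set $I_0(e_0)$ has at least $1/m$ times as many vertices as $f^{-k}(e_0)$ has edges. Hence $-k$ is polynomial.

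Let $k$ be the least admissible integer. Some $I_{k-1}(e_*)$ is empty, so $I_{k+1+N}(e_*)$ has polynomial length by \eqref{e:qi}. By \eqref{e:nest} it contains a translate of every $I_{k+1}(e)$, so all of these have polynomial length. Choose $p(e)\in I_k(e)$ equivariantly. Then $\ti g(p(e))$ is within $Q$ of $I_{k+1}(e)$, which contains $p(e')$ for all $e'\subset f(e)$. This proves \eqref{e:close}.

It remains to find such a pair. By \eqref{e:close}, the non-commuting elements $\Phi^k(w_1)$ and $\Phi^k(w_2)$ move $p(e_0)$ a polynomial distance. So $p(e_0)$ is polynomially close to the median $z$ of the two endpoints of the first axis and one endpoint of the second. We can compute $z$ by (P1). Choose an edge of each orbit in $f^N(e_0)$, send it to $\ti g^N(z)$, and extend equivariantly. This map is polynomially close to $p$, so it satisfies \eqref{e:close} with a larger polynomial. Carry this out for each $k$ in the polynomial range, and test \eqref{e:close}.
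\end{proof}

We precompose the action on $T$ with $\Phi^{-k}$, so that $p$ is equivariant, and then say that the track is \emph{normalized}. For bounded $j$, \eqref{e:close} shows that any two edges of a path $f^j(e)$ have polynomially close images under $p$. As there are only $2m$ orbits of directions, it follows that:
\begin{description}
\item[(G)] For bounded $j$, the stabilizer $B_j(d)$ of the $\approx_j$-class of $d$ is generated by finitely many elements that move $p(d)$ a polynomial distance.
\end{description}

Let $Z$ be the Stallings graph of an invariant system that contains $\F$, and let $S_A\subset S$ denote the minimal subtree of a subgroup $A$. We count a circle component of $Z$ as one natural edge. Call a natural edge \emph{long} if its length exceeds a polynomial $V$, chosen large enough for the estimates of this section. In particular, no circuit carried by $\F$ crosses a long edge. If there are no long edges, then $Z$ is small.

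The next lemma is a variant of the observation on long natural edges that underlies \cite{CMP}.

\begin{lemma}\label{long}
Let $e$ be a long edge in a component $S_A/A$ of rank at least two. The one-edge splitting $T_e$ of $A$ dual to $e$ is invariant. If $\Phi(A)=A$, then $\Phi$ acts on $T_e$ without inversions, and for each lift $\ti e\subset S_A$ the map $\ti g$ takes the endpoints of $\ti e$ to within $Q$ of those of $\Phi(\ti e)$.
\end{lemma}

\begin{proof}
A lift $\ti e$ partitions $\partial A$ into two sets $U$ and $U'$, and $\ti e$ is the intersection of the lines from $U$ to $U'$. By \eqref{e:qi}, for $j\le6n$ the lines from $\Phi^jU$ to $\Phi^jU'$ have an edge in common. So each of these partitions comes from a natural edge. There are fewer than $6n$ orbits of oriented natural edges, so $T_e$ is periodic. It is invariant by (R1), and there are no inversions by Lemma~\ref{rot}. The last claim holds because the initial vertex of $\ti e$ is the intersection of $\ti e$ with the convex hull of $U$.
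\end{proof}

By the last claim and (P4), we can locate $\Phi(\ti e)$ and so compute the representative of $\phi$ that preserves $A$ and $\ti e$. The corresponding lift of $g$ moves the endpoints of $\ti e$ by at most $Q$.

\begin{lemma}\label{egtoneg}
Let $f:T\to T$ be a normalized good track with $\F\sqsubset\F(T)$. If the Stallings graph of $\F(T)$ has a long edge $e$, then one can find in polynomial time an invariant one-edge splitting in which $\F$ is elliptic, together with the representative of $\phi$ that fixes one of its edges.
\end{lemma}

\begin{proof}
By (W) and (G), each non-trivial $A_v$ contains a non-trivial element of polynomial translation length. So $e$ is not a circle. Consider the vertices $v$ that correspond to the component containing $e$. For $j\le2m+1$ and a direction $d$ at $v$, the generators in (G) and their pairwise products are too short to cross $e$. Hence $B_j(d)$ is elliptic in $T_e$.

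The non-trivial group $B_{2m}(d)$ therefore fixes a unique vertex $c(d)$ of $T_e$, and $c(d)$ depends only on the $\approx_{2m+1}$-class of $d$. Since $\Phi(B_{2m}(d))\subset B_{2m+1}(Df(d))$, we have $\Phi(c(d))=c(Df(d))$. Replace each such $v$ by a copy of $T_e$, attaching $d$ at $c(d)$. The images of the directions at a free vertex lie in one $\approx_{2m+1}$-class, so $f$ induces a map of the new tree. This map preserves the union of the old edges and permutes the new ones. Collapse the old edges. The vertex $c(d)$ is computed from the axis of a non-trivial element of $B_{2m}(d)$.
\end{proof}

\subsection{The NEG case}

\begin{lemma}\label{exchange}
Given an invariant one-edge splitting $T$ in which $\F$ is elliptic, and the representative $\Phi$ that fixes one of its edges, one can find in polynomial time a small invariant one-edge system that contains $\F$.
\end{lemma}

\begin{proof}
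We describe a round that shrinks the Stallings graph $Z$ of $\F(T)$ by a definite factor. Let $A,A'$ be the stabilizers of the endpoints of the fixed edge, and compute $Z$ by (P4).

If $Z$ has a long circle, say for $A'=\langle a\rangle$, discard it. That is, pass to the splitting with vertex group $A$ and stable letter $a$, keeping the same $\Phi$. Stop if $Z$ now has no long edge. Otherwise let $e$ be its longest natural edge.

The subtrees $S_A$ and $S_{A'}$ meet. If they did not, then $Z$ with the bridge between them attached would fold to $R_n$ with $Z$ remaining embedded, which is absurd. Their intersection $J$ is finite, as $A\cap A'=1$. The map $\ti g$ sends $J$ into its $Q$-neighborhood, and its composition with the projection to $J$ has a fixed point. So some vertex $x_*\in J$ satisfies $d(x_*,\ti g(x_*))\le3Q$.

Divide $e$ into three nearly equal parts, and choose a point $\mu_i$, not a vertex, near the middle of the $i$th part. Suppose that $e$ lies in $S_A/A$. The components of the complement in $S_A$ of the lifts of $\mu_i$ correspond to the vertices of $T_e$. Let $c_i(y)$ be the vertex determined by $y\in S_A$, and let $\Pi_i$ be the subtree spanned by those vertices $y$ for which $\Phi$ fixes $c_i(y)$. If $e$ does not lie in $S_A/A$, put $\Pi_i=S_A$. Define $\Pi_i'\subset S_{A'}$ in the same way.

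\step{Step 1: The six subtrees $\Pi_i,\Pi_i'$ contain $x_*$.}
Suppose that $c=c_i(x_*)$ is not fixed. Let $\epsilon$ be the edge of $T_e$ that leaves $c$ towards $\Phi^{-1}(c)$. Then $c$ is on the initial side of $\epsilon$ and on the terminal side of $\Phi(\epsilon)$. These two edges are different lifts of $e$, so $x_*$ is interior to at most one of them. If it is not interior to $\epsilon$, it lies on a line in the half of $S_A$ behind $\epsilon$. Then $\ti g(x_*)$ is within $Q$ of the half behind $\Phi(\epsilon)$. But $x_*$ is at distance at least $|e|/7$ from that half, a contradiction. If $x_*$ is not interior to $\Phi(\epsilon)$, argue in the same way with $\ti g^{-1}$.

\step{Step 2: Finding a common vertex.}
For $y\in S_A$ we can compute the stabilizer $B_y$ of $c_i(y)$, which is non-trivial. Choose $1\neq b\in B_y$. Then $y\in\Pi_i$ if and only if $\Phi(b)\in B_y$, and (P4) decides this. If $y'$ is a vertex on the axis of $\Phi(b)$, then $c_i(y')=\Phi(c_i(y))$, so $[y,y']$ meets $\Pi_i$. Thus at any vertex outside $\Pi_i$ we can tell which direction leads to $\Pi_i$. Binary search along $[y,y']$ now finds the projection of $y$ to $\Pi_i$. Projections to $S_A$ and $S_{A'}$ are also found by binary search. Since the six subtrees have a common point, projecting to each in turn yields a vertex $x$ in all of them.

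\step{Step 3: Exchanging edges.}
Let $Y$ be obtained from $Z$ by identifying the image of $x$ in $S_A/A$ with its image in $S_{A'}/A'$. This is a graph of spaces for $T$ with its edge collapsed, so $Y\to R_n$ is a homotopy equivalence. Choose $i$ so that neither of the two points is interior to the $i$th part of $e$. Let $T^*$ be the one-edge splitting dual to $\mu_i\in Y$. It is obtained from $T$ by blowing up vertices to copies of $T_e$, attaching the old edge at the vertices determined by $x$, and then collapsing the old edges. The attaching vertices are fixed by $\Phi$, so $T^*$ is invariant. The system $\F$ is elliptic in $T^*$.

The Stallings graph of $\F(T^*)$ is obtained from $Y$ by deleting the $i$th part of $e$, folding and taking the core. So its volume is at most $1-1/(10n)$ times that of $Z$. The initial volume is exponential, and hence there are polynomially many rounds.

\step{Step 4: The size of the programs.}
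Subdivide the folded graph at its branch points and at the images of the boundedly many natural vertices and cut points of $Y$. Each resulting segment is crossed entirely by an edge of $Y$. So every label in the next round is a concatenation of boundedly many subwords of the present labels and their inverses, and (P1) locates these subwords. Each round therefore adds boundedly many rules to a single program of the kind in (P2). The new representative of $\phi$ is the one that preserves a lift of $e$. It is recorded by the word, of length at most $Q$, by which it moves an endpoint of that lift. Thus sizes remain polynomial through all the rounds.
\end{proof}

\subsection{A small filtration}

\begin{prop}\label{chain}
In polynomial time one can extend $\C$ to a sequence $\emptyset=\F_0\sqsubset\dots\sqsubset\F_s=\{[F]\}$ of small invariant systems with the following property. For each $i$, exactly one component $[A]$ of $\F_{i+1}$ is not in $\F_i$, and one of these holds for the part $\F_i|A$ of $\F_i$ carried by $A$.
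\begin{enumerate}
\item $A$ has rank one.
\item $\F_i|A$ is a one-edge system in $A$.
\item We have found a normalized good track $T$ for $\phi|A$ with $\F(T)=\F_i|A$.
\end{enumerate}
\end{prop}

\begin{proof}
Insert systems so that components change one at a time. Consider a step at which (1) and (2) fail. In a basis read from the Stallings graph of $A$, both $\phi|A$ and $\F=\F_i|A$ are small. Apply Proposition~\ref{top} to them, and normalize the result if it is a track. If $\F(T)=\F$, then (3) holds.

Otherwise, if $A$ has rank at least three, then either $\F(T)$ is small or Lemmas~\ref{egtoneg} and~\ref{exchange} apply. Either way we get a small invariant system strictly between $\F$ and $\{[A]\}$. If $A$ has rank two, then $\F=\emptyset$ and $\phi|A$ fixes a primitive conjugacy class. Primitive classes in $F_2$ correspond to primitive vectors in $\Z^2$, and length corresponds to the $\ell^1$-norm. So linear algebra gives a small fixed primitive class.

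Insert the new system and repeat. There are at most $2n$ insertions.
\end{proof}

\section{Complete splittings in polynomial time}\label{s:split}

In this section and the next, $h:K\to K$ is a CT with strata $H_r$, and paths have their endpoints at vertices. A \emph{term} is a term of a complete splitting. It is \emph{growing} if it is not a Nielsen path. Trivial paths count as completely split. We use the following properties of CTs.

\begin{description}
\item[(C1)] Complete splittings are unique and are refined by $h_\#$. Every path has a completely split iterate. A concatenation of completely split paths is completely split if the turns at the junctions are legal and the terms in zero strata remain maximal \cite[Lemmas 4.6, 4.11 and 4.25]{FH11}.
\item[(C2)] A term of one completely split path that is a subpath of another lies in a single term of the latter; see \cite[Lemma 4.11(2)]{FH11} and the proof of \cite[Lemma 6.1]{FH18}. So two completely split paths with the same initial vertex have the same terms until one of the two current terms leaves their common initial segment.
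\item[(C3)] Nielsen paths split into fixed edges and INPs, and do not meet zero strata. An EG stratum $H_r$ has at most one INP of height $r$, up to reversal. It begins and ends with edges of $H_r$, it has exactly one illegal turn in $H_r$, and its maximal subpaths of lower height are Nielsen paths \cite[Lemma 2.11, Corollary 4.19 and Lemma 4.24]{FH11}.
\item[(C4)] A non-fixed NEG edge satisfies $h(E)=E\cdot u$. A path whose highest edge is an NEG edge $E$ splits at the initial vertices of the occurrences of $E$ into lower paths and paths $E\gamma$, $\gamma\bar E$, $E\gamma\bar E$ with $\gamma$ lower \cite[Lemma 4.21]{FH11}, \cite[Lemma 4.1.4]{BFH00}.
\end{description}
A periodic vertex is not in a zero stratum. So if a completely split path starts at a periodic vertex, then the initial directions of its iterates are given by the iterates of $Dh$. With (C1) this gives a criterion that we use repeatedly.
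\begin{description}
\item[(J)] Let $\sigma_1$ and $\sigma_2$ be completely split paths that meet at a periodic vertex. If $h^k_\#(\sigma_1)h^k_\#(\sigma_2)$ is reduced for infinitely many $k$, then $\sigma_1\sigma_2$ is completely split and the turn at the junction is legal.
\end{description}

\subsection{Tame paths}

The paths that we meet are exponentially long, so we need another measure of their complexity.

\begin{definition}
Let $\tau$ be a path of height $r$. Its \emph{count} is the number of its edges in $H_r$ if $H_r$ is NEG, the number of its illegal turns in $H_r$ if $H_r$ is EG, and zero if $H_r$ is a zero stratum. Let $\kappa(\sigma)$ be the largest count of a subpath of $\sigma$.

A path $\sigma$ is \emph{tame} if $\kappa(\sigma)$ is polynomial and $\sigma$ has a program of polynomial size. The CT is \emph{tame} if it has boundedly many edges, its Perron--Frobenius eigenvalues are at most $L$, and the images of its edges are tame.
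\end{definition}

A closed, cyclically reduced Nielsen path $w$ has positive count, so
\begin{equation}\label{e:power}
\kappa(w^j)\ge|j|.
\end{equation}

\begin{lemma}\label{tame}
In a tame CT, tameness is preserved by passing to subpaths, by tightening a product of polynomially many paths, and by applying $h^k_\#$ with $k$ polynomial.
\end{lemma}

\begin{proof}
The programs are supplied by (P1) and (P3). Clearly $\kappa$ is monotone, and the tightened product of $\sigma$ and $\sigma'$ has $\kappa$ at most $\kappa(\sigma)+\kappa(\sigma')+1$.

For the iterates we induct on the height $r$ of $\sigma$. A path in a zero stratum has boundedly many edges and has lower image. If $H_r=\{E\}$ is NEG, then $\sigma$ is a product of at most $2\kappa(\sigma)+1$ lower paths and copies of $E^{\pm1}$, and $h^k_\#(E)$ is the product of $E$ and $k$ iterates of a lower tame path. If $H_r$ is EG, then $\sigma$ is a product of at most $\kappa(\sigma)+1$ paths that are $r$-legal. The $k$th iterate of such a path is $r$-legal. Each of its maximal lower subpaths has the form $h^j_\#(\tau)$, where $j\le k$ and $\tau$ is a lower subpath of $\sigma$ or of the image of an edge. So its $\kappa$ is a maximum of numbers that are bounded by induction.
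\end{proof}

In particular the twist paths of the linear edges are tame. So are the INPs of EG height, since their legs are subpaths of bounded iterates of edges.

\subsection{Rays and tripods}

Let $\ti h$ be a lift of $h$. A completely split path $u=[x_0,\ti h(x_0)]$ \emph{generates a ray} if $R=u\cdot\ti h_\#(u)\cdot\ti h_\#^2(u)\cdots$ is completely split. We put $x_i=\ti h^i(x_0)$ and call $[x_i,x_{i+1}]$ the $i$th \emph{block}. If a non-fixed edge $E$ has fixed initial direction, then $h(E)=E\cdot u$ with $u$ generating a ray $R$, and $R_E=E\cdot R$ is the \emph{eigenray} of $E$.

\begin{lemma}\label{age}
Suppose that $u$ generates a ray and is not a Nielsen path.
\begin{enumerate}
\item No term of any path contains three consecutive blocks of sufficiently large index.
\item Suppose that $h$, $u$ and a path $\tau$ are tame. Beyond a polynomial index, no block is a subpath of $\tau$ or, when $\tau$ is a circuit, of $\tau^\infty$.
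\end{enumerate}
\end{lemma}

\begin{proof}
The image of a non-fixed, non-linear NEG edge has a lower growing term, and a term in a zero stratum is adjacent to an EG edge. So some block of bounded index has a term that is an EG edge, a linear edge or an exceptional path.

(1) The lengths of the blocks tend to infinity, so the term in question would have the form $E_1w^j\bar E_2$. The middle block has a term that is a non-fixed edge or a very long exceptional path. A non-fixed edge of $w^j$ lies in an INP contained in a copy of $w$, so by (C2) it is not a term of the ray. A very long exceptional path is not a subpath of $w^j$, since its first edge does not recur in its interior.

(2) In the linear and exceptional cases, the $i$th block contains a path $Ew^j$ or its inverse, where $E$ is linear and $i-|j|$ is at most polynomial. If this lies in $\tau^\infty$ then it lies in $\tau\tau$, since $E$ does not recur in it. Now apply \eqref{e:power}.

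In the EG case it suffices to consider $h^i_\#(E)$ for an edge $E$ of an EG stratum $H_r$. Choose a bounded $N$ such that $h^N_\#(E)$ contains $E$ or $\bar E$. For a polynomial $i$, the path $h^{i-N}_\#(E)$ is longer than $10|\tau|$. Suppose that $h^i_\#(E)\subset\tau^\infty$. Then $\tau$ is an $r$-legal circuit of height $r$, and $h^{i-N}_\#(E)$ contains several periods of $\tau^{\pm1}$. So $h^i_\#(E)$, and hence $\tau^\infty$, contains several periods of $h^N_\#(\tau)^{\pm1}$. The two circuits then have the same root up to inversion. This contradicts the expansion of $r$-legal circuits.
\end{proof}

The next lemma is a quantitative form of \cite[Lemma 6.3]{FH18}, and the proof has the same two cases.

\begin{lemma}\label{merge}
In a tame CT, let $u$ and $u'$ be tame paths, not Nielsen paths, that generate rays $R$ and $R'$ for the same lift. If the rays have the same end, then each of them, beyond a polynomial number of blocks, is contained in the other with the same terms.
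\end{lemma}

\begin{proof}
Let $o$ be the point where the rays merge. It suffices to show that $o$ lies in a block of polynomial index in each. For then the terms containing $o$ are tame, so they end within polynomially many blocks by Lemma~\ref{age}(2), and after that the terms agree by (C2). Let $r$ be the greatest height of a growing term. It is the same for all blocks of both rays, and $H_r$ is not a zero stratum.

Suppose that $H_r$ is EG. We claim that $d(o,\ti h^2(o))$ is exponential. This is clear if $o$ is in the first two blocks of one ray. Otherwise $o$ is the median of $x_0,x_0'$ and the common end, and also the median of $x_2,x_2'$ and that end, so the claim follows from bounded cancellation. If $o$ is in the $i$th block of either ray, then $\ti h^2(o)$ is within the cancellation constant of $h^2$ from block $i+2$. So the length of block $i+1$ is exponential in our sense. These lengths grow at a definite exponential rate in $i$, and hence $i$ is polynomial.

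Suppose that $H_r$ is NEG. The growing terms of height $r$ in one block then correspond bijectively to those in the next. Each such term determines its predecessor, because $\ti h$ permutes the lifts of any fixed vertex. So the first such term common to both rays lies in block zero of one of them, say $R'$. If $z$ is its initial vertex, then $[z,\ti h^2(z)]$ is tame and contains a block of $R$. This block has polynomial index by Lemma~\ref{age}(2).
\end{proof}

The next three lemmas do not require tameness.

\begin{lemma}\label{initial}
Let $\gamma$ be a completely split path that starts at a fixed vertex whose periodic directions are fixed. After replacing $\gamma$ by a bounded iterate, there is a possibly trivial Nielsen path $\nu$ such that $\gamma$ has one of the following forms:
\begin{enumerate}
\item[(a)] $\nu$;
\item[(b)] $\nu\cdot E'\cdots$, where $E'$ is a non-fixed edge with fixed initial direction;
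\item[(c)] $\nu\cdot\theta\cdots$, where $\theta$ is exceptional;
\item[(d)] $\nu\cdot\bar E'\cdots$, where $E'$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
The first growing term starts at a fixed vertex, so it is not in a zero stratum. If it is the reverse of a non-linear NEG edge, then applying $h_\#$ lowers the height of the first growing term. If it is an EG edge, then its direction becomes periodic after boundedly many steps. It is then fixed, since the endpoints of a non-trivial $\nu$ are principal.
\end{proof}

Call a tripod in $\ti K$ \emph{split} if its three sides are completely split and its center is not in a zero stratum. If only the first condition holds, then a bounded iterate of the tripod is split. Indeed, if the center is in a zero stratum, then the sides split at the points where the legs leave that stratum, and the next center lies in a lower filtration element.

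\begin{lemma}\label{tripod}
A split tripod with center $o$ has a \emph{pivot}: a path $\theta$ such that
\begin{enumerate}
\item $\theta=\{o\}$, or $\theta$ is an INP or exceptional path that is a term of one side and has $o$ in its interior;
\item each endpoint of $\theta$ is a splitting vertex of every side that contains it.
\end{enumerate}
If $\theta$ is an INP of EG height $r$, then its illegal turn in $H_r$ is at $o$. For all $k$, the center of the $k$th iterate of the tripod lies in $\ti h^k_\#(\theta)$.
\end{lemma}

\begin{proof}
For each side, take the term that has $o$ in its interior, or $\{o\}$ if there is none. Call these the three candidates. Each satisfies (1).

Suppose that a candidate is an INP $\rho$ of EG height $r$, and that its illegal turn in $H_r$ is inside a leg. This turn then belongs to a second side. By (C3) it lies in a copy of $\rho$ in that side. The turn determines the copy, so $\rho$ lies in both sides, which is impossible. So the turn is at $o$.

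Each leg contains an endpoint of two candidates. By (C2), the one farther from $o$ is a splitting vertex of both sides through that leg. So a candidate is a pivot if it reaches at least as far as its neighbor on both of its legs. If there is no such candidate, then all three are non-trivial and, in a suitable cyclic order, an end edge of each is an interior edge of the next. The interior edges of a path $E_1w^j\bar E_2$ are strictly lower than both of its end edges, and those of an INP of EG height are no higher. Hence all three candidates are copies of one INP of EG height. Then all three turns at $o$ project to the same turn of $K$, which is impossible.

For the last claim, (2) shows that the iterated endpoints of $\theta$ remain on their respective legs.
\end{proof}

The pivot lets us replace an orbit that converges to the end of a ray by an orbit that lies on the ray.

\begin{lemma}\label{follow}
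Let $E\subset\ti K$ be a non-fixed, non-linear edge whose initial vertex $x$ and initial direction are fixed by $\ti h$. Let $y_k=\ti h^k(y_0)$, and suppose that $[x,y_k]$ is completely split with first term $E$ for all large $k$. Suppose that $N\ge12$ and that the tripod spanned by $y_0,y_N,y_{2N}$ is split. Let $c$ be an endpoint of its pivot that lies on $[y_0,y_{2N}]$. Then for all large $k$, the point $\ti h^k(c)$ is a splitting vertex of $R_E$ and lies on $[x,y_{k+2N}]$.
\end{lemma}

\begin{proof}
Let $z_k$ be the point where $[x,y_k]$ leaves $R_E$, and let $t_k$ be the last vertex up to which the two have the same terms. Then $t_{k+1}$ is at or beyond $\ti h(t_k)$. By (C2), $[t_k,z_k]$ lies in a single term, so by Lemma~\ref{age}(1) it spans at most four blocks when $k$ is large. Hence $z_{k+N}$ is at least $N-4$ blocks beyond $z_k$.

It follows that $[y_k,y_{k+2N}]$ contains $[z_k,z_{k+2N}]$ and that the $k$th tripod has center $z_{k+N}$. The point $\ti h^k(c)$ is a splitting vertex of this side, and it is joined to the center within a single term. So it lies on $R_E$ within four blocks of $z_{k+N}$. The terms of $R_E$ that contain it lie in $[z_k,z_{k+2N}]$, so by (C2) it is a splitting vertex of $R_E$.
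\end{proof}

\subsection{The splitting time}

\begin{prop}\label{split}
If $h$ and $\sigma$ are tame, then $h^k_\#(\sigma)$ is completely split for all $k$ beyond a polynomial bound.
\end{prop}

\begin{proof}
We induct on the height $r$ of $\sigma$, using Lemma~\ref{tame} throughout. If $H_r$ is a zero stratum, apply $h_\#$ once. If $H_r$ is EG, then collapsing the lower strata in its component gives a track, with the same illegal turns by (RTT-ii). By Lemma~\ref{resolve}, a polynomial iterate of $\sigma$ splits into edges of $H_r$, INPs and lower tame paths. Apply the inductive hypothesis to all the lower paths at once. The junctions are legal by (RTT-i).

Let $H_r=\{E\}$ be NEG. If $E$ is fixed, split at its endpoints and use (J). Otherwise, by (C4) and (J), we may assume that $\sigma=E\gamma$ or $E\gamma\bar E$. Lift $\sigma$, and let $\ti h$ fix its initial vertex. Let $x_k$ be the terminal vertex of $\ti h_\#^k(E)$. For a vertex $y$ joined to $x_0$ by a lower path, put $y_k=\ti h^k(y)$. Say that $y$ has \emph{lag at most $D$} if $x_{k-D}\in[x_0,y_k]$ for all large $k$.

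For $\sigma=E\gamma$ it suffices to show that the endpoint $y$ of $\gamma$ has polynomial lag $D$. Indeed, $h^D_\#(\sigma)=E\gamma'$, where $\gamma'=[x_0,y_D]$ is lower and tame. A polynomial iterate of $\gamma'$ is completely split, and high iterates of $\gamma'$ do not cancel with those of $E$. So (J) applies. In the same way, for $E\gamma\bar E$ it suffices to find a polynomial $D$ such that, for infinitely many $k$, the path $h^k_\#(\sigma)$ begins with $h^{k-D}_\#(E)$ and ends with its inverse.

\step{Case 1: $E$ is non-linear and $\sigma=E\gamma$.}
High iterates of $\sigma$ are completely split, and their first term is $E$. The paths between the points $y_i$ are lower than $E$. By induction there is a polynomial $j$ for which the tripod spanned by $y_j,y_{j+12},y_{j+24}$ is split. Lemma~\ref{follow} gives a vertex $c$, joined to $y$ by a lower tame path, whose iterates $c_k$ are eventually splitting vertices of $R_E$ lying on $[x_0,y_{k+j+24}]$.

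By induction and (J), $[c_t,c_{t+1}]$ generates a ray for some polynomial $t$. This ray has the same end as $R_E$. By Lemma~\ref{merge}, $c_i$ is a splitting vertex of $R_E$ at or beyond $x_0$ for some polynomial $i$. Then $c_k$ is at or beyond $x_{k-i}$ for all $k\ge i$. So $y$ has lag at most $i+j+24$.

\step{Case 2: $E$ is non-linear and $\sigma=E\gamma\bar E$.}
Write $\gamma=[x_0,ax_0]$ for a covering translation $a$. Let $a_k$ be the $k$th iterate of $a$ under the automorphism of $\ti h$, with axis $\A_k$ and translation length $\|a_k\|$. Put $M=L+2$. By Case~1, the points $a^{\pm M}x_0$ have polynomial lag, say at most $D$. Their iterates are $a_k^{\pm M}x_k$. So, for large $k$, the part of $\A_k$ within $M\|a_k\|$ of the projection $\pi_k$ of $x_k$ is separated from $x_0$ by $x_{k-D}$.

It suffices to show that $x_{k-D-2}$ separates $x_0$ from all of $\A_k$ for infinitely many $k$. Suppose not. Then for all large $k$ the axis $\A_k$ contains the segment $[x_{k-D-2},\pi_k]$ of $R_E$, and $d(x_{k-D},\pi_k)\ge M\|a_k\|$. By bounded cancellation, $\A_{k+1}$ contains $[x_{k-D-1},\pi_k]$, apart from pieces at its ends whose length is bounded independently of $k$. The lengths of the blocks tend to infinity, so the two axes overlap in more than $M\|a_k\|$.

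The eigenvalues of $h$ are at most $L$, so $\|a_{k+1}\|\le(L+1)\|a_k\|$ for infinitely many $k$. For a large such $k$, the elements $a_k$ and $a_{k+1}$ commute. Then all the axes $\A_k$ coincide, and this line contains a terminal ray of $R_E$. This contradicts Lemma~\ref{age}(2).

\step{Case 3: $E$ is linear.}
Write $h(E)=Ew^d$. After polynomially many iterations, $\sigma$ is the tightening of $Ew^j\gamma$ or of $Ew^j\gamma w^{-j}\bar E$, where $|j|$ is polynomial and $\gamma$ is now tame and completely split. We may assume that $\gamma$ has one of the forms in Lemma~\ref{initial}, and in the second case that $\bar\gamma$ does too.

Consider the common initial segment of $h^k_\#(\gamma)$ and $w^{\pm\infty}$. In the forms (a), (b) and (c) it has length at most $|\nu|+2|w|$. This follows from (C2), because all terms of $w^{\pm\infty}$ are Nielsen paths and the first edge of an exceptional path does not recur in its interior. In form (d), let $w'$ be the twist path of $E'$. If the corresponding lifts of the circuits $w$ and $w'$ are different lines, then the segment has length at most $|\nu|+|w|+|w'|$.

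In all these situations, \eqref{e:power} shows that the segment contains only polynomially many periods of $w$, uniformly in $k$. This is the required bound on the lag. It also gives the bound for $E\gamma\bar E$ if it holds at both ends, because two distinct lifts of the circuit $w$ overlap in less than a period. If the two lifts are equal, then $\sigma$ is an INP.

There remains form (d) with equal lines. By (Linear Edges), $w'=w$, and $\sigma$ begins with $Ew^i\bar E'$ where $|i|$ is polynomial. This path is exceptional if the exponents of $E$ and $E'$ have the same sign. Otherwise it is completely split after $|i|+1$ iterations. The rest of $\sigma$ is lower, or has the form $\gamma''\bar E$ already treated. Its iterates never cancel $\bar E'$, since $w$ does not cross $E'$. So (J) completes the proof.
\end{proof}

\section{Attaching NEG edges}\label{s:attach}

The first lemma is essentially \cite[Proposition 4.35]{FH11}. We include a proof because we need to know where the edge is attached.

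\begin{lemma}\label{hair}
Suppose that $\ti h$ has no fixed point and that $u=[c,\ti h(c)]$ generates a ray. After moving $c$ along the ray by boundedly many blocks, the following holds. Attach an edge $E$ with terminal vertex the image of $c$ and with $E\mapsto Eu$. Attach a fixed loop at its initial vertex, and place this loop below $E$ in the filtration. Then the result is a CT.
\end{lemma}

\begin{proof}
The endpoints of NEG edges, INPs and exceptional paths are principal. Every EG stratum has a principal vertex \cite[Lemma 3.19]{FH11}. So there is a principal splitting vertex within boundedly many blocks, and we take it as $c$. If $u=w^d$ is a Nielsen path with the same axis as a linear edge $E'$, move $c$ along $w$ so that $w$ is the twist path of $E'$. The two exponents differ, since otherwise $\ti h$ would fix the initial vertex of a lift of $E'$. This gives (Linear Edges). The turn $(\bar E,u)$ is legal, which gives (Completely Split).

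A Nielsen path $E\gamma$ would end at a fixed point of $\ti h$. A Nielsen path $E\gamma\bar E$ gives a non-trivial covering translation that commutes with $\ti h$. If $u$ is not a Nielsen path there is no such translation, by the last statement of \cite[Lemma 6.4]{FH18}. If $u=w^d$, these translations are the powers of $w$, because a lift without fixed points is not principal. This gives (NEG Nielsen Paths).

The endpoint of a periodic Nielsen path $E\gamma$ is joined to its $\ti h$-image by a non-trivial periodic Nielsen path of $h$, so it was already principal. This gives (Vertices) and (Rotationless). The other properties are immediate.
\end{proof}

The arguments about $E$ in this proof use nothing about its initial vertex except that it is fixed. The next result is a polynomial time version of \cite[Lemma 6.4]{FH18}.

\begin{prop}\label{fixed}
Let $h$ be tame, and let $\ti h$ be a lift such that all periodic directions at its fixed points are fixed. Let $y$ be a vertex with $[y,\ti h(y)]$ tame. In polynomial time one can find a point $c$, joined to $y$ by a tame path, such that either
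\begin{enumerate}
\item $c$ is fixed by $\ti h$; or
\item $\ti h$ has no fixed point, and $[c,\ti h(c)]$ generates a ray and is positioned as in Lemma~\ref{hair}.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y_k=\ti h^k(y)$. Choose a polynomial $N$ that exceeds by at least $12$ the numbers $\kappa(w'w')$ and $\kappa(\rho)$, for all twist paths $w'$ and all INPs $\rho$ of EG height. By Proposition~\ref{split}, after replacing $y$ by a polynomial iterate, the tripod spanned by $y_0,y_N,y_{2N}$ is split. Let $\theta$ be its pivot.

Make a list of the following points: the center; the endpoints of the first occurrence of each linear edge on each leg, going out from the center; and the points of the tripod whose distance from the center is the length of a leg of an INP of EG height. This list is bounded and can be computed. By Lemma~\ref{tripod} it contains the endpoints of $\theta$. If $\theta=E_1w'^{\,i}\bar E_2$, it also contains the terminal vertex of $E_1$.

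\step{Step 1: Some listed point is eventually fixed or moves along a ray.}
For this step only, arrange that $\ti h$ fixes a vertex $x$. If it has a fixed point, subdivide there. If not, then \cite[Lemma 6.4]{FH18} provides a path that generates a ray, and we enlarge the CT by Lemma~\ref{hair}. Apply Lemma~\ref{initial} to $[x,y_k]$ for a large $k$.

In form (a), $y_k$ is fixed for large $k$. The sides of the tripod are completely split and eventually trivial, so they are trivial, and the center is $y$. In form (b) with $E'$ non-linear, replace $x$ by the end of $\nu$ and apply Lemma~\ref{follow}.

In the remaining cases there is an invariant line $\A$ that covers a twist path $w$, such that for large $k$ the projection $z_k$ of $y_k$ to $\A$ advances by the same non-zero number of periods at each step. This is clear for (c) and (d). For (b) it follows by applying Lemma~\ref{initial} again to the part of the path after $E'$. The lift $\ti h$ moves the splitting vertices of $\A$ by a constant, possibly zero, number of periods. So it suffices to show that an iterate of a listed point is one of them.

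Let $c$ be an endpoint of $\theta$ on $[y_0,y_{2N}]$, and let $k$ be large. The center of the $k$th tripod is $z_{k+N}$. If $\ti h^k(c)$ is within $N-2$ periods of it, then $\ti h^k(c)$ is a splitting vertex of $\A$ by (C2). Otherwise $\ti h^k_\#(\theta)$ contains $w^{\pm(N-3)}$. By \eqref{e:power} and the choice of $N$, we must then have $\theta=E_1w'^{\,i}\bar E_2$, with the corresponding lift of the circuit $w'$ equal to $\A$. The terminal vertex of $E_1$ is then a splitting vertex of $\A$.

\step{Step 2: A fixed point or a generating path.}
Choose a polynomial $t$ such that, for each listed point $c$, the vertex $c_t=\ti h^t(c)$ projects to a periodic vertex and $[c_t,c_{t+1}]$ is completely split. By Step~1 and (J), for some $c$ this path is trivial or makes a legal turn with its image. Both conditions can be tested. In the first case we are done. In the second case we have a tame path $u$ that generates a ray $R$.

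\step{Step 3: Deciding whether there is a fixed point.}
As shown in the proof of \cite[Lemma 6.4]{FH18}, $\ti h$ has a fixed point if and only if $R$ shares its end with an eigenray that starts at a fixed point of $\ti h$. Here we allow subdivision at that point. If $u$ is a Nielsen path, this happens exactly when $u$ is a cyclic permutation of $w^d$ for some linear edge with $h(E)=Ew^d$. Then (P1) decides the question and locates the fixed point.

Suppose that $u$ is not a Nielsen path. There are polynomially many eigenrays $R_E$ in $K$, since the diagonal entries of the EG transition matrices are polynomial. Let $W$ be the part of $R$ from block $P$ to block $P'$, where $P$ is the bound of Lemma~\ref{merge} and $P'$ is a larger polynomial. If a lift of $R_E$ starts at a fixed point and merges with $R$, then it contains $W$. This occurrence of $W$ starts within a tame initial segment of $R_E$ that does not depend on $P'$. An earlier occurrence of the same edge path would make $W$ a subpath of $\tau$ or $\tau^\infty$, for a subpath $\tau$ of that segment. Lemma~\ref{age}(2) excludes this for a suitable $P'$.

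So, for each $R_E$, find the first occurrence of $W$ in a polynomial number of its blocks. Lift $R_E$ accordingly and test whether its initial point is fixed. If no test succeeds, there is no fixed point, and we position $c$ as in Lemma~\ref{hair}.
\end{proof}

\section{Upward induction and the proof of Theorem~\ref{main}}\label{s:induction}

We move up through the sequence of Proposition~\ref{chain}. At stage $i$ we have the following data.
\begin{itemize}
\item A filtered map $h:K\to K$ that is a tame CT satisfying (Inheritance) on each component, and whose filtration realizes $\F_1,\dots,\F_i$.
\item A marking $\mu:Z\to K$, defined on the Stallings graph of $\F_i$ and taking edges to tame paths, for which $h$ represents $\phi|\F_i$.
\item Programs for a homotopy inverse of $\mu$.
\end{itemize}
There are boundedly many stages, so it suffices to carry out one of them in polynomial time. In case (1) of Proposition~\ref{chain} we add a disjoint fixed loop. In the other cases we may restrict to the new component, and so assume that $\F_{i+1}=\{[F]\}$.

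Let $f:T\to T$ be the map of the one-edge splitting or the normalized good track. For a non-free vertex $v$, let $\ti K_v$ be the universal cover of the component of $K$ that corresponds to $A_v$. The group $F$ acts on the disjoint union of these trees. The marking lifts to equivariant maps $\ti\mu:S_{A_v}\to\ti K_v$, and $h$ lifts to $\Phi$-equivariant maps $\ti h:\ti K_v\to\ti K_{f(v)}$.

\subsection{Attaching points}

We first choose, equivariantly, a vertex $b(d)\in S_{A_v}$ for each direction $d$ at a non-free vertex $v$. We require that the distance from $\ti g(b(d))$ to $b(Df(d))$ be polynomial. Attaching the edges of $T/F$ to $Z$ at these points gives a graph $Y$, and we also require a small marking-preserving homotopy equivalence $Y\to R_n$.

In the one-edge case take the graph of Lemma~\ref{small}(2). The distance bound holds because both points are polynomially close to the minimal subtrees of two adjacent vertex groups, and the intersection of these subtrees has polynomial diameter.

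In the case of a track, let $b(d)$ be the projection of $p(d)$ to $S_{A_v}$. By (W) and (G) it is polynomially close to $p(d)$. Send each free vertex to $p(e)$ for an incident edge $e$. Both requirements follow from \eqref{e:close} and (W). Moreover, $b(d)$ and $b(d')$ are polynomially close if the turn $(d,d')$ is taken by a bounded iterate of an edge.

Put $\hat b(d)=\ti\mu(b(d))$. We claim that
\begin{equation}\label{e:base}
[\,\ti h(\hat b(d)),\ \hat b(Df(d))\,]\ \text{ is tame.}
\end{equation}
If $A_v$ has rank at least two, choose non-commuting elements of $A_v$ that move $b(d)$ a polynomial distance. Their images $a_1,a_2$ under $\Phi$ move both endpoints of \eqref{e:base} along tame paths. Let $z$ be the median of the endpoints of the axis of $a_1$ and one endpoint of the axis of $a_2$. For any $x$, the path $[x,z]$ is covered by $[x,a_1x]$, $[x,a_2x]$ and the overlap of the two axes. This overlap is at most twice as long as the larger translation length. So both endpoints of \eqref{e:base} are joined to $z$ by tame paths, which we can compute.

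If $A_v$ has rank one, then $\ti h$ is determined only up to a translation of the line. Choose a periodic direction $d_0$ at $v$, and normalize $\ti h$ so that \eqref{e:base} is trivial for $d_0$. The claim follows for all $d$ at $v$, because $b(d)$ is polynomially close to a translate of $b(d_0)$.

Now treat the orbits of periodic directions $d$ at non-free vertices one at a time. We will enlarge $K$ to a graph $K^+$ by attaching edges, called \emph{hairs}, along their terminal vertices. To apply Section~\ref{s:attach} to a component of $K^+$, complete it temporarily to a CT of rank at least two. For this, put a fixed loop at the tip of each hair, and join each circle component of $K$ by a fixed edge to a new fixed loop. The algorithm of Proposition~\ref{fixed} visits only $K$ and eigenrays, so the temporary edges do not appear in its output.

By Lemma~\ref{rot}, $d$ is fixed by a principal automorphism $\Phi_d$. Let $\ti h_d$ be the corresponding lift. Its periodic directions at fixed points are fixed. Indeed, the only other possibility is that two periodic directions at a non-principal point are interchanged. Then $\Phi_d$ would interchange two points of $\Fix_N(\partial\Phi_d^2)$, contrary to (R2).

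Apply Proposition~\ref{fixed} to $\ti h_d$ and $\hat b(d)$. If it returns a fixed point, call this point $a(d)$ and make it a vertex. Otherwise attach a hair as in Lemma~\ref{hair}, and let $a(d)$ be its tip. For the directions $d_0$ take $a(d_0)=\hat b(d_0)$. Extend $a$ equivariantly. Then, for periodic $d$,
\[
\ti h(a(d))=a(Df(d)),\qquad\text{and}\qquad[\hat b(d),a(d)]\text{ is tame.}
\]
Subdividing an EG edge at a fixed point preserves the CT properties. For (EG Nielsen Paths), note that a stable INP remains stable, and use the criterion recalled in Section~\ref{s:multi}. The vertex of each circle of $K$ will be principal in the final graph, because of the periodic direction attached at $a(d_0)$.

\subsection{The one-edge case}

Join the two attaching points in $K^+$ by a fixed edge $E$. The resulting map represents $\phi$. We finish as in \cite[Section 8.1]{FH18}.
\begin{itemize}
\item If $E$ is a loop at the tip of a hair, place it below that hair in the filtration.
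\item If $E$ is not a loop and has an endpoint at the tip of a hair, collapse it.
\item If both endpoints of $E$ are in $K$, test whether a Nielsen path in $K$ joins them. If there is none, keep $E$. If there is one, slide $E$ along it to make a fixed loop. Then detach this loop, and reconnect it by a new fixed edge placed above it in the filtration.
\end{itemize}
The test in the third item takes place in the bounded graph formed by the fixed edges and the INPs of EG height, since all other INPs are closed. It produces a tame Nielsen path if there is one.

Call the resulting graph $G$. By \cite[Lemma 4.12]{FH18}, its top stratum could fail to be reduced only if it were a fixed edge whose endpoints are joined by a lower Nielsen path. We have excluded this. The remaining CT properties follow from those of $K$, from Lemma~\ref{hair}, and from the fact that periodic directions at the attaching points are fixed.

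\subsection{The multi-edge case}\label{s:multi}

For $N\ge2m$ and a direction $d$ at a vertex $v$ such that $f^N(v)$ is non-free, put
\[
a_N(d)=a(Df^N(d))\in\ti K^+_{f^N(v)}.
\]
If a turn $(d,d')$ at such a vertex is taken by the image of an edge, then the path $[a_{2m}(d),a_{2m}(d')]$ is tame, and $[a_N(d),a_N(d')]$ is its image under $\ti h_\#^{N-2m}$. By Proposition~\ref{split} we can fix a polynomial $N$ for which all the latter paths are completely split. Every taken turn is the image of such a turn under an iterate of $Df$. So $[a_N(d),a_N(d')]$ is completely split for all taken turns.

Build a tree $\ti G$ from $T$ by replacing each vertex $v$ with a tree $X_v$, as follows.
\begin{itemize}
\item If $v$ is non-free, $X_v$ is a copy of $\ti K^+_{f^N(v)}$, with $F$ acting through $\Phi^N$.
\item If $v$ is free and $f^N(v)$ is not, $X_v$ is a finite tree whose vertices are the points $a_N(d)$ for $d$ at $v$, and each of whose edges joins the two points of a taken turn. It exists by (W).
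\item Otherwise $X_v$ is a point.
\end{itemize}
In the first two cases attach $d$ at $a_N(d)$. Define $X_v\to X_{f(v)}$ by $\ti h$ when $v$ is non-free, and by $a_N(d)\mapsto a_N(Df(d))$ on the vertices of a finite $X_v$. Send each remaining edge to the path that joins the images of its endpoints. We obtain a representative $f_G:G\to G$ of $\phi$ on the quotient, and its edge images are tame.

Filter $G$ by first taking the filtration of $K$, and then the hairs. Next take the non-trivial finite trees $X_v$ as zero strata, ordered by the time that $v$ takes to reach a non-free vertex. The edges of $T$ form the top stratum $H$.

The images of the edges of $H$ begin and end in $H$, so (RTT-i) holds. Since $\ti h$ is injective on lifts of fixed vertices, distinct attaching points in $X_v$ have distinct images. This gives (RTT-ii). Property (RTT-iii) is inherited from $T$. We now check the CT properties above $K$.

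\begin{description}
\item[(Completely Split)] The connecting paths in the image of an edge of $H$ correspond to taken turns. So do the images of the taken paths in the new zero strata. Each of these is a taken path in a zero stratum, or is completely split by the choice of $N$.
\item[(Zero Strata)] Every vertex of a finite $X_v$ is an attaching point, and every edge of it is taken.
\item[(Filtration)] Each new filtration element other than $G$ has core $K$. The extension is reduced by Lemma~\ref{irred}.
\item[(Vertices) and (Rotationless)] A periodic INP of top height projects to a periodic INP of $T$. By Lemmas~\ref{rot} and~\ref{fold} this is the stable INP, whose endpoints are vertices. Lemma~\ref{rot} shows that the new principal vertices, and the periodic directions in $H$ at principal vertices, are fixed. The directions of $K^+$ at the attaching points were treated above.
\item[(Periodic Edges), (Linear Edges) and (NEG Nielsen Paths)] There are no new periodic edges, and the hairs are covered by Lemma~\ref{hair}.
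\item[(EG Nielsen Paths)] By \cite[Corollary 4.33]{FH11}, this property holds if all the folds obtained by repeatedly folding an INP of the given height are proper. Collapsing the lower strata takes these folds to the folds of $T$, which are proper by Lemma~\ref{fold}.
\end{description}

\subsection{The marking}

In both cases, every component of a proper core filtration element of $G$ either comes from $K$ or is a fixed circle. So (Inheritance) holds.

Put $N=0$ in the one-edge case. The marking of $G$ is the composition of a small map $R_n\to Y$, given by Lemma~\ref{small}, with a map $Y\to G$. The latter equals $h^N\mu$ on $Z$. It sends each other edge across the corresponding new edge, with the paths $[\ti h^N(\hat b(d)),a(Df^N(d))]$, or paths in zero strata, added at its ends. In the one-edge case we then apply the collapse or slide. All these paths are tame, so the marking is tame. The systems $\F_1,\dots,\F_i$ are $\phi$-invariant, so they are still realized by the same subgraphs.

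On fundamental groups, $h^N\mu$ is the composition of $\mu$, the $N$th power of a small automorphism, and a conjugation that can be computed as in \eqref{e:base}. So Lemma~\ref{small}, (P3) and the inductive data give programs for its inverse. The other constituents of the marking are inverted directly. This completes the induction.

If $\phi$ is fully irreducible, then $G=Y=T/F$, and both $f_G$ and the marking are small. If $\phi$ is polynomially growing, then all strata are NEG. Induction on height shows that a path $\sigma$ of height $r$ then has length less than $(\kappa(\sigma)+1)^r$, so tame paths are small. In both cases Lemma~\ref{small} provides a small homotopy inverse of the marking. This completes the proof of Theorem~\ref{main}. \qed

\section{Compressed input}\label{s:example}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $m=2^s$, and define $\phi_s$ on the basis $a,b,c,d$ by
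\[
a\mapsto a,\qquad b\mapsto ba,\qquad c\mapsto cb,\qquad d\mapsto dba^m.
\]
This automorphism is given by programs of size $O(s)$. It fixes
\[
W=c\cdot b\cdot ba\cdot ba^2\cdots ba^{m-1}\cdot d^{-1}.
\]
On the rose with edges $a,W,b,c$, filtered in this order, it is a CT. So $\phi_s$ is rotationless and polynomially growing. By \cite[Lemma 9.6]{FH18}, its fixed conjugacy classes are those carried by $\langle a,bab^{-1},W\rangle$.

Take a fixed class in which $d$ has non-zero exponent sum. Its cyclically reduced word in $a,b,c,d$ contains $W$ or $W^{-1}$, since the letters $c$ and $d$ at the ends of $W$ cannot cancel. The word $W$ contains the $m-1$ subwords $ba^jb$ with $0\le j\le m-2$. In a program, each of these has an occurrence across the concatenation point of some rule, and no rule serves two of them. So every program for a word containing $W$ has at least $m-1$ rules.

Now consider any output for $\phi_s$, of total size $\Sigma$. The CT has no EG strata. By \cite[Lemma 9.6]{FH18}, the fixed classes are the circuits in a graph made of the fixed edges and, for each linear edge, that edge with its twist path attached as a loop. The exponent sum of $d$ is not zero on the homology of this graph. So it is not zero on some embedded circuit of fixed edges or on some twist path. Apply the homotopy inverse of the marking to this circuit, cyclically reduce, and take the square of the result or of its inverse. By (P1) and (P3) we obtain a program, of size polynomial in $\Sigma$, for a word containing $W$. Hence $\Sigma\ge2^{\Omega(s)}$.
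\end{proof}

\end{document}
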